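\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem*{exc}{Example 1 {\normalfont (continued)}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\bP}{\mathbf P}
\newcommand{\D}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{The Families of Spheres that Admit\\ Unitarization and Back-Projection Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Radon transform over the spheres of $\R^d$ whose centers lie on a set $S$. Under a mild regularity assumption on $S$, we prove that an exact back-projection formula at a point $y$, of any finite order and with arbitrary measures as weights, exists if and only if $S$ contains an algebraic hypersurface which is hyperbolic at $y$. The same condition characterizes the sets for which the filter of the classical Radon transform yields a unitarization. In particular, ellipsoids are the only compact connected hypersurfaces that carry such formulae. We then let the radii vary with the centers, and determine all non-characteristic $d$-parameter families of spheres that have a local inversion formula: the dimension must be odd and the family must contain a hyperbolic algebraic one.
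\end{abstract}

\section{Introduction}

Two identities govern the Radon transform over hyperplanes \cite{helgason}. After filtering with $|\partial|^{(d-1)/2}$ it becomes an isometry, and after filtering with $|\partial|^{d-1}$ it is inverted by integration over the hyperplanes through a point. Alberti, Bartolucci, De Mari and De Vito \cite{abdd} obtained unitarization and inversion formulae for a class of dual pairs by means of representation theory. One of their examples is the transform over all circles of the plane. They leave open the case in which centers and radii are confined to a hypersurface, which is the case met in thermoacoustic tomography \cite{kk}. There is then in general no transitive group, and one has first to decide for which hypersurfaces the two identities survive.

Many positive answers are known. Back-projection formulae hold for centers on a sphere \cite{fpr,xw,fhr,kun07}, on an ellipsoid \cite{natterer,haltmeier,pal12} and on some other quadrics \cite{hp}. Isometries hold for hyperplanes \cite{bk} and spheres \cite{fpr}. Palamodov \cite{pal14} extended the inversion formula to oscillatory (that is, hyperbolic) algebraic hypersurfaces surrounding a compact cavity. Much less is known in the opposite direction. The closest result is due to Agranovsky and Kunyansky \cite{ak}: one specific formula, the universal back-projection, is exact in a smooth bounded convex domain only if the domain is an ellipsoid. This leaves open whether other weights, or derivatives of higher order, could give exact formulae on other surfaces.

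In this paper we settle the question. Let $\cR f(x,\tau)$ be the integral of $f$, suitably normalized, over the sphere of center $x$ and squared radius $\tau$, and let $\cH$ be the Hilbert transform in $\tau$. A \emph{back-projection formula on $S$ at $y$} is an identity
\begin{equation}\label{eq:bp}
f(y)=\sum_{\eps=0,1}\ \sum_{j=0}^N\int_S(\partial_\tau^j\cH^\eps\cR f)(x,|x-y|^2)\,\D w_j^\eps(x),
\end{equation}
valid for all smooth $f$ supported in some neighborhood of $y$. The order $N$ and the complex measures $w_j^\eps$ are arbitrary. We prove that \eqref{eq:bp} exists at a single point $y$ if and only if $S$ contains the real zero set of a nonconstant polynomial that has only real zeros on every line through $y$. This is also equivalent to the existence of a unitarization near $y$, see Theorem~\ref{thm:main}. Thus algebraicity, which is a hypothesis in all the formulae quoted above, is forced by the existence of a formula.

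If the radius is allowed to depend on the center, we are led to Gelfand's problem of finding the families of submanifolds that have a local inversion formula \cite{ggg}. The classical solutions for spheres include the characteristic families, such as the spheres tangent to a hypersurface \cite{gindikin}. Theorem~\ref{thm:radii} determines all non-characteristic solutions. They exist only in odd dimension, and they are again algebraic and hyperbolic. For microlocal and injectivity results on families with varying radii we refer to \cite{wq}.

The sufficiency of hyperbolicity rests on the cancellation behind Arnold's theorem on hyperbolic layers \cite{arnold}, and for centers around a compact cavity the inversion formula is essentially that of \cite{pal14}. We include a proof which also covers unbounded cavities and varying radii. Our main contribution is the necessity. We attach to \eqref{eq:bp} a single nonzero distribution $T$ supported in $S$, and show that the moments of $T$ along the lines through $y$ depend polynomially on the direction. Their generating series turns out to be a rational function with poles on $S$. This last step is in the spirit of the converse of Abel's theorem \cite{griffiths}. Moments and Hankel determinants were used in a similar way by Boman \cite{boman} for Radon transforms supported on a hypersurface.

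Our results concern explicit formulae. They do not decide when $\cR$ is merely injective, which is the subject of the Agranovsky--Quinto conjecture \cite{aq}. Nor do they apply to series expansions, or to the formulae of \cite{kun11}, which extend the data by infinitely many reflections.

\medskip
We collect here the assumptions that will be used. Throughout, $d\ge2$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $S\subset\R^d\setminus\{y\}$ is closed in $\R^d$ and has Lebesgue measure zero. Moreover, there are a nonempty open set $O\subset\Sp$ and finitely many Lipschitz functions $s_i\colon O\to\R$ such that, if $\omega\in O$, $s\ne0$ and $y+\omega/s\in S$, then $s=s_i(\omega)$ for some $i$.
\item\label{A2} The weights in \eqref{eq:bp} satisfy $\int_S|x-y|^{-j-1}\,\D|w^\eps_j|(x)<\infty$.
\item\label{A3} (Section~\ref{sec:radii} only.) $\Sigma$ is a smooth hypersurface in the space $\R^d\times\R^+$ of centers and radii, and $B\subset\R^d$ is an open ball. The spheres of $\Sigma$ that meet $\overline B$ form a compact set, on which $\Sigma$ is \emph{non-characteristic}: its normal $(n_x,n_r)$ satisfies $|n_x|\neq|n_r|$.
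\end{enumerate}
Assumption \ref{A1} asks for regularity only in one open cone of directions. It holds for boundaries of convex bodies, for proper real algebraic sets and, by Sard's theorem, for finite unions of compact $C^1$ hypersurfaces with or without boundary. It passes to closed subsets. Assumption \ref{A2} makes \eqref{eq:bp} absolutely convergent.

\section{Preliminaries}

\subsection{Notation}
We write $Z(P)$ for the set of real zeros of a polynomial $P$, $\D S$ for surface measure and $\nu$ for a unit normal. The Euler operator is $E=x\cdot\nabla$. We put
\[
k_0(u)=\delta(u),\qquad k_1(u)={\rm pv}\,\frac1{\pi u},
\]
so that $\cH^\eps$ is convolution with $k_\eps$. Let $\eps(d)=0$ if $d$ is odd and $\eps(d)=1$ if $d$ is even. The operator $\Lambda$ is the Fourier multiplier $|\xi|$ in the variable $\tau$. Then $\Lambda^{d-1}=\pm\partial_\tau^{d-1}\cH^{\eps(d)}$ is convolution with
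\begin{equation}\label{eq:kappa}
\kappa(u)=\frac1{2\pi}\int_\R|\xi|^{d-1}e^{i\xi u}\,\D\xi
=\frac{(d-1)!\,i^d}{2\pi}\big[(u+i0)^{-d}+(-u+i0)^{-d}\big].
\end{equation}
Fourier inversion in polar coordinates gives
\begin{equation}\label{eq:plane}
\int_{\Sp}\kappa(2\omega\cdot z)\,\D\omega=\pi^{d-1}\delta(z).
\end{equation}

\subsection{Hyperbolic hypersurfaces}
A nonconstant real polynomial $P$ is \emph{hyperbolic at $y$} if $P(y)\neq0$ and, for all $\omega\in\R^d$, every complex zero of $t\mapsto P(y+t\omega)$ is real. Let $m=\deg P$, and let $p(a,b)=a^mP(b/a)$ be the homogenization of $P$. We denote by $\Gamma$ the component of $\{p\ne0\}\subset\R^{1+d}$ containing $(1,y)$, and call
\[
\Omega=\{x\in\R^d:(1,x)\in\Gamma\}
\]
the \emph{cavity}. By G\aa rding's theory \cite{garding}, $\Gamma$ is a convex cone, $\Omega$ is the component of $y$ in $\R^d\setminus Z(P)$, and $P$ is hyperbolic at every point of $\Omega$. Furthermore, for $X\in\R^{1+d}$ and $Y,Y'\in\Gamma$,
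\begin{equation}\label{eq:garding}
|p(X+iY+iY')|\ge|p(Y)|,\qquad \frac{\partial_Yp}{p}(Y')>0,\qquad \operatorname{Im}\frac{\partial_Yp}{p}(X+iY')\le0 .
\end{equation}

\begin{lem}\label{lem:ovals}
Let $P$ be square-free and hyperbolic at $y$, and suppose that $Z(P)$ is contained in a compact topological hypersurface $S$ without boundary. Then $P$ has $m$ distinct zeros on every line through $y$, and $Z(P)$ is the union of $m/2$ components of $S$.
\end{lem}
\begin{proof}
If the top homogeneous part of $P$ vanished at a real $\omega\ne0$, then $P$ would have arbitrarily large real zeros on nearby lines through $y$. So every such line carries $m$ zeros, counted with multiplicity. The number of zeros on the ray of direction $\omega$ is locally constant on $\Sp$, hence equal to $m/2$. The ordered zeros define $m/2$ continuous radial graphs. By invariance of domain each graph is a component of $S$. The graphs are distinct because $P$ is square-free, and therefore they are disjoint.
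\end{proof}

\subsection{The Radon transform}
For $f\in C_c^\infty(\R^d)$ we set
\[
\cR f(x,\tau)=\int_{\R^d}\delta(\tau-|x-z|^2)f(z)\,\D z .
\]
This equals $\frac12r^{d-2}\int_{\Sp}f(x+r\theta)\,\D\theta$ if $\tau=r^2>0$, and it vanishes if $\tau<0$. Hence the terms with $\eps=0$ in \eqref{eq:bp} comprise all finite combinations of radial derivatives of the spherical means. If $x\notin\supp f$, then $\cR f(x,\cdot)\in C_c^\infty(\R)$.

We also describe a sphere by its equation $a|z|^2-2b\cdot z+c=0$, where $|b|^2>ac$ and $a=0$ corresponds to hyperplanes. The gradient of the left-hand side does not vanish on the sphere. Thus $k_\eps^{(j)}(a|z|^2-2b\cdot z+c)$ is a distribution in $z$ which depends smoothly on $(a,b,c)$. In particular,
\begin{equation}\label{eq:kernel}
(\partial_\tau^j\cH^\eps\cR f)(x,|x|^2)=\int k_\eps^{(j)}(2x\cdot z-|z|^2)f(z)\,\D z=O(|x|^{-j-1}),\qquad |x|\to\infty .
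\end{equation}

\begin{ex}
Let $A\in{\rm GL}(d,\R)$. The polynomial $P(x)=1-|Ax|^2$ is hyperbolic at the origin, and its cavity is the solid ellipsoid $\{|Ax|<1\}$.
\end{ex}

\section{The Unitarization Theorem}

The following lemma contains the cancellation needed for all our positive results. For $z\neq0$ we write $z^*=2z/|z|^2$.

\begin{lem}\label{lem:vanish}
Let $P$ be hyperbolic at $0$. Let $G(a,b)$ be a rational function, homogeneous of degree $-d$, whose denominator is a power of $p$. Set
\[
I_\eta(z)=\int_{\Sp}G(\omega\cdot z^*+i\eta,\omega)\,\D\omega,\qquad \eta>0,
\]
and let $\phi\in C_c^\infty([0,\infty))$ be equal to $1$ near $0$. Then
\[
\int_0^\infty\phi'(r)\,I_{\eta/r}(z)\,\D r\longrightarrow0\qquad\text{as }\eta\to0,
\]
locally uniformly on $\Omega\setminus\{0\}$. In particular, if $I_\eta$ has a limit in the sense of distributions on this set, the limit is zero.
\end{lem}
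\begin{proof}
Consider $J(\eta)=\int_{\R^d}G(b\cdot z^*+i\eta,b)\,\phi(|b|)\,\D b$. By homogeneity we also have $J(\eta)=\int G(b\cdot z^*+i,b)\,\phi(\eta|b|)\,\D b$. Differentiating the second expression, we obtain
\[
\eta J'(\eta)=\int_0^\infty\phi'(r)\,I_{\eta/r}(z)\,\D r .
\]
It therefore suffices to bound $J'(\eta)=i\int(\partial_aG)(b\cdot z^*+i\eta,b)\,\phi(|b|)\,\D b$.

Replace $b$ by $b+itz$ with $0<t\le1$. The imaginary part of the argument of $\partial_aG$ becomes $\eta(1,0)+t(2,z)$, and $(2,z)\in\Gamma$ because $z/2\in\Omega$. By \eqref{eq:garding}, the function $b\mapsto(\partial_aG)(b\cdot z^*+i\eta,b)$ extends holomorphically in the direction $z$, and is bounded there by $Ct^{-L}$ on $\supp\phi(|\cdot|)$. The constants $C$ and $L$ are uniform for $0<\eta\le 1$ and $z$ in a compact subset of $\Omega\setminus\{0\}$. The standard estimate for boundary values of holomorphic functions \cite[Theorem~3.1.11]{hormander} bounds $|J'(\eta)|$ by a constant times the $C^{L+1}$ norm of $\phi(|\cdot|)$.
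\end{proof}

Let $P$ be square-free and hyperbolic, with cavity $\Omega$, and fix $e\in\Omega$. We define a measure on the smooth part of $Z(P)$ and a function on $\Omega$ by
\[
\D\mu_e(x)=|(x-e)\cdot\nu(x)|\,\D S(x),\qquad \rho_e(y)=m-\frac{(y-e)\cdot\nabla P(y)}{P(y)} .
\]
Since $\rho_e(y)=(\partial_{(1,e)}p/p)(1,y)$, this function is positive by \eqref{eq:garding}.

\begin{teo}\label{thm:unit}
For every $y\in\Omega$ we have $\int|x-y|^{-d}\,\D\mu_e(x)<\infty$. For every $f\in C_c^\infty(\Omega)$,
\begin{align}
\rho_e(y)f(y)&=\frac2{\pi^{d-1}}\int_{Z(P)}(\Lambda^{d-1}\cR f)(x,|x-y|^2)\,\D\mu_e(x),\label{eq:inv}\\
\int_\Omega|f|^2\rho_e\,\D y&=\frac2{\pi^{d-1}}\int_{Z(P)}\int_\R\big|\Lambda^{\frac{d-1}2}\cR f(x,\tau)\big|^2\,\D\tau\,\D\mu_e(x).\label{eq:iso}
\end{align}
Hence a multiple of $\Lambda^{(d-1)/2}\cR$ extends to an isometry from $L^2(\Omega,\rho_e\,\D y)$ into $L^2(Z(P)\times\R,\D\mu_e\,\D\tau)$.
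\end{teo}
\begin{proof}
We may take $y=0$. For almost every $\omega\in\Sp$ the polynomial $p(\cdot,\omega)$ has $m$ simple nonzero real roots $s_i(\omega)$, and
\[
F(a,\omega):=\frac{\partial_{(1,e)}p}{p}(a,\omega)=\sum_{i=1}^m\frac{\alpha_i(\omega)}{a-s_i(\omega)} .
\]
Here $\alpha_i\ge0$ by \eqref{eq:garding}, and $\sum_i\alpha_i=\rho_e(0)$. At the point $x=\omega/s_i$ of $Z(P)$, Euler's identity gives $\alpha_i=(x-e)\cdot\nu/(x\cdot\nu)$. The solid angle is $\D\omega=|x|^{-d}|x\cdot\nu|\,\D S$, and $x$ is obtained both from $\omega$ and from $-\omega$. Consequently
\[
\int_{Z(P)}g\,\D\mu_e=\frac12\int_{\Sp}\sum_i\alpha_i\,|s_i|^{-d}\,g(\omega/s_i)\,\D\omega ,
\]
which proves the first claim. By \eqref{eq:kernel}, the integral in \eqref{eq:inv} equals $\scal Kf$, where
\[
K(z)=\frac12\int_{\Sp}\sum_i\alpha_i\,\kappa(2\omega\cdot z-s_i|z|^2)\,\D\omega .
\]

The two terms of \eqref{eq:kappa} contribute equally, as one sees by changing $\omega$ into $-\omega$. Thus, for $z\ne0$, $K$ is a constant multiple of
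\[
|z|^{-2d}\lim_{\eta\to0}\int_{\Sp}(\partial_a^{d-1}F)(\omega\cdot z^*+i\eta,\omega)\,\D\omega .
\]
By Lemma~\ref{lem:vanish}, $K$ vanishes on $\Omega\setminus\{0\}$. So in $\Omega$ it is a finite combination of derivatives of $\delta$. As $\lambda\to0$, formula \eqref{eq:plane} gives
\[
\lambda^dK(\lambda z)=\frac12\int_{\Sp}\sum_i\alpha_i\,\kappa(2\omega\cdot z-\lambda s_i|z|^2)\,\D\omega\longrightarrow\frac{\pi^{d-1}}2\rho_e(0)\,\delta(z).
\]
This excludes derivatives of positive order and proves \eqref{eq:inv}.

Finally, for every continuous $g$ we have
\begin{equation}\label{eq:dual}
\int_{\R^d} g(|x-y|^2)\,\overline{f(y)}\,\D y=\int_\R g(\tau)\,\overline{\cR f(x,\tau)}\,\D\tau .
\end{equation}
Integrating \eqref{eq:inv} against $\overline f$ and using Plancherel's theorem in $\tau$, we obtain \eqref{eq:iso}.
\end{proof}

\begin{exc}
For $e=0$ we find $\rho_0(y)=2/(1-|Ay|^2)$ and $\D\mu_0=|x\cdot\nu|\,\D S$. Hence
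\[
\int_\Omega\frac{|f(y)|^2}{1-|Ay|^2}\,\D y=\pi^{1-d}\int_{\partial\Omega}\big\|\Lambda^{\frac{d-1}2}\cR f(x,\cdot)\big\|_{L^2(\R)}^2\,|x\cdot\nu|\,\D S(x).
\]
\end{exc}

\section{Inversion formulae force hyperbolicity}\label{sec:nec}

In this section $y=0$ and $S$ satisfies \ref{A1}. With a view to Section~\ref{sec:radii}, we allow weights that are slightly more general than in \eqref{eq:bp}. Let $W_j^\eps$, for $\eps=0,1$ and $j\geq0$, be distributions supported in $S$, only finitely many of them nonzero. Each is assumed to be either compactly supported or a measure satisfying \ref{A2}. We suppose that, for some ball $B_0$ centered at $0$ and disjoint from $S$,
\begin{equation}\label{eq:null}
\sum_{\eps,j}\Big\langle W_j^\eps,\ \int k_\eps^{(j)}(2x\cdot z-|z|^2)f(z)\,\D z\Big\rangle=0,\qquad f\in C_c^\infty(B_0\setminus\{0\}).
\end{equation}
By \eqref{eq:kernel}, this holds with $W_j^\eps=w_j^\eps$ whenever \eqref{eq:bp} does.

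For each $\eps$ let $N=N_\eps$ be the largest index such that $W^\eps_N\ne0$, and define
\begin{equation}\label{eq:T}
T^\eps=\sum_{j=0}^N\Big(-\frac14\Big)^j\prod_{i=j+1}^N(E+d-1+i)\;\Delta^jW_j^\eps .
\end{equation}
We set $T^\eps=0$ if all the $W_j^\eps$ vanish. The distribution $T^\eps$ is supported in $S$. By transposition it acts on every smooth $\psi$ such that $\partial^\beta\psi=O(|x|^{-1-|\beta|})$ at infinity for all $\beta$.

\begin{lem}\label{lem:moments}
Let $Y$ be a spherical harmonic of degree $l$, and let $n\ge0$. Then
\[
\big\langle T^\eps,\ |x|^{-n-d}\,Y(x/|x|)\big\rangle=0
\]
in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\eps=\eps(d)$, $l\equiv n\pmod 2$ and $l>n$;
\item $\eps\ne\eps(d)$ and $l\not\equiv n\pmod 2$.
\end{enumerate}
\end{lem}
\begin{proof}
For $q\ge0$ and $|\varrho|<|x|$ consider the smooth function
\[
A_q^\eps(x,\varrho)=\int_{\Sp}k_\eps^{(q)}(2x\cdot\theta-\varrho)\,Y(\theta)\,\D\theta .
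\]
It is homogeneous of degree $-q-1$ in $(x,\varrho)$, and it satisfies
\begin{equation}\label{eq:rec}
\partial_\varrho A^\eps_q=-A^\eps_{q+1},\qquad \Delta_xA^\eps_q=4A^\eps_{q+2}.
\end{equation}
Apply \eqref{eq:null} to $f(\varrho\theta)=\chi(\varrho)Y(\theta)$, with $\chi$ an arbitrary test function. We obtain
\[
\sum_{\eps,j}\varrho^{-j-1}\scal{W_j^\eps}{A_j^\eps(\cdot,\varrho)}=0\qquad\text{for small }\varrho>0 .
\]
Each pairing is smooth at $\varrho=0$. By \eqref{eq:rec}, the vanishing of the coefficient of $\varrho^{q-1}$ reads
\begin{equation}\label{eq:coeff}
\sum_{\eps,j}\frac{(-1/4)^j}{(q+j)!}\scal{W_j^\eps}{\Delta^jA_q^\eps(\cdot,0)}=0,\qquad q\geq0 .
\end{equation}
Since $k_\eps^{(q)}$ has the parity of $q+\eps$, the function $A_q^\eps(\cdot,0)$ is zero unless $l\equiv q+\eps$. Hence \eqref{eq:coeff} holds for each $\eps$ separately.

Multiply it by $(q+N)!$. The coefficient of the $j$-th term becomes $(-1/4)^j\prod_{i=j+1}^N(q+i)$. On $A^\eps_q(\cdot,0)$, multiplication by $q$ coincides with the operator $-E-1$, whose transpose is $E+d-1$. We conclude that $\scal{T^\eps}{A_q^\eps(\cdot,0)}=0$.

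Now let $q=n+d-1$ and suppose that $l\equiv q+\eps$. This is the parity condition stated in (i) and (ii). Up to a nonzero constant, $k_\eps^{(q)}$ is the Fourier transform of $\xi^q(\operatorname{sgn}\xi)^\eps$. Passing to polar coordinates, we see that $A_q^\eps(\cdot,0)$ is a nonzero multiple of the Fourier transform of $|\xi|^nY(\xi/|\xi|)$ on $\R^d$. By Bochner's formula \cite[Chapter~IV]{sw} and analytic continuation in the exponent, away from the origin this is a nonzero multiple of
\[
\frac{\Gamma\big(\frac{l+n+d}2\big)}{\Gamma\big(\frac{l-n}2\big)}\,|x|^{-n-d}\,Y(x/|x|).
\]
The quotient of Gamma functions is nonzero in both cases.
\end{proof}

The next lemma is the core of the paper.

\begin{lem}\label{lem:rational}
If $\eps\ne\eps(d)$, then $T^\eps=0$. If $T^{\eps(d)}\neq0$, then there is a polynomial $P$, hyperbolic at $0$, such that $Z(P)\subset S$.
\end{lem}
\begin{proof}
We pass to the variables $\omega=x/|x|$ and $s=1/|x|$. Define a distribution $U$ on $\Sp\times\R$ by
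\[
\scal U\varphi=\Big\langle T^\eps,\ |x|^{-d}\Big[\varphi\Big(\frac x{|x|},\frac1{|x|}\Big)\pm\varphi\Big(-\frac x{|x|},-\frac1{|x|}\Big)\Big]\Big\rangle ,
\]
where the sign is $+$ if $\eps=\eps(d)$ and $-$ otherwise. It has compact support, contained in
\[
\{s=0\}\cup\{(\omega,s):s\neq 0,\ \omega/s\in S\},
\]
and its restriction to $\{s>0\}$ determines $T^\eps$. Let $U_n=\scal U{s^n}\in\mathcal D'(\Sp)$ be its moments in $s$. Since polynomials are dense, $U_n=0$ for all $n\ge n_0$ implies $s^{n_0}U=0$, hence $T^\eps=0$.

If $\eps\ne\eps(d)$, then $U_n$ has the parity of $n+1$, so it vanishes by Lemma~\ref{lem:moments}(ii). This proves the first claim.

Let now $\eps=\eps(d)$ and $T^\eps\ne0$. Then $U_n$ has the parity of $n$, and by Lemma~\ref{lem:moments}(i) it contains no spherical harmonics of degree greater than $n$. Thus $U_n$ is the restriction of a homogeneous polynomial of degree $n$, which we still denote by $U_n$. Consider the formal power series
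\[
F(x)=\sum_{n\ge0}U_n(x).
\]
It is not a polynomial, because $T^\eps\ne0$.

\emph{Step 1: the moments satisfy a recurrence on an open set.} Take $O$ and $s_1,\dots,s_M$ as in \ref{A1}, and put $s_0=0$. Over $O$, the support of $U$ lies in the union of the graphs of the $s_i$. Let $L$ be the order of $U$. After shrinking $O$, mollify $s_i$ at scale $\eta$ to obtain smooth functions $s_i^\eta$, and set
\[
g_\eta(\omega,s)=\prod_{i=0}^M\big(s-s_i^\eta(\omega)\big)^{L+1}.
\]
On an $\eta$-neighborhood of the graphs, $\partial^\beta g_\eta=O(\eta^{L+1-|\beta|})$ for $|\beta|\le L$. There is a cutoff supported in this neighborhood, equal to $1$ near the graphs, whose derivatives are $O(\eta^{-|\beta|})$. It follows that $g_\eta U\to0$ over $O$.

Test this on $\psi(\omega)s^n$, with $\psi\in C_c^\infty(O)$. The coefficients of $g_\eta$, as a polynomial in $s$, converge uniformly, and the $U_n$ are continuous. With $D=(M+1)(L+1)$, we find continuous functions $c_k$ such that
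\[
U_{n+D}+\sum_{k<D}c_kU_{n+k}=0\quad\text{on }O,\qquad n\ge0 .
\]

\emph{Step 2: $F$ is rational.} By Step 1, all minors of size $D+1$ of the Hankel matrix $(U_{i+j})_{i,j\ge0}$ vanish on $O$. They are homogeneous polynomials, so they vanish identically. Hence the first $D+1$ columns are linearly dependent over $\C(x)$. That is, there are polynomials $b_0,\dots,b_D$, not all zero, with
\[
\sum_{k=0}^Db_kU_{n+k}=0,\qquad n\ge0 .
\]
Taking homogeneous components, we may assume that $b_k$ is homogeneous of degree $\ell-k$ for some $\ell$. Then $\sum_kb_k\ne0$, and $(\sum_kb_k)F$ has no terms of degree $\ge\ell$.

We can thus write $PF=Q$ with coprime polynomials $P$ and $Q$. Since $P$ divides $Q$ in $\C[[x]]$, it does so in the local ring of $\C[x]$ at the origin. Therefore $P(0)\ne0$, and we normalize $P(0)=1$. Moreover $P$ is nonconstant, because $F$ is not a polynomial.

\emph{Step 3: the poles are real and lie in $S$.} Let $C(\omega,t)=\scal U{(1-ts)^{-1}}$. This is a distribution in $\omega$, holomorphic in $t\in\C$ wherever $1-ts$ does not vanish on the support of $U$. For small $t$ it equals $\sum_nU_nt^n$. By analytic continuation,
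\begin{equation}\label{eq:cauchy}
P(t\omega)\,C(\omega,t)=Q(t\omega)
\end{equation}
for all $t\notin\R$, and also near every real $(\omega_0,t_0)$ with $t_0\omega_0\notin S$.

For $\omega_0$ in a dense open subset of $\Sp$, the distinct zeros $t(\omega)$ of $t\mapsto P(t\omega)$ are analytic in $\omega$ near $\omega_0$, and none of them is a zero of $Q(t\omega)$. Suppose that $t(\omega_0)\notin\R$, or that $t(\omega_0)\in\R$ and $t(\omega_0)\omega_0\notin S$. Near $\omega_0$ we may then substitute $t=t(\omega)$ in \eqref{eq:cauchy}, by expanding in powers of $t-t(\omega_0)$. This gives $Q(t(\omega)\omega)=0$, a contradiction.

So, for a dense set of $\omega$, all the zeros $t$ are real and satisfy $t\omega\in S$. By Hurwitz's theorem, and since $S$ is closed, the same holds for every $\omega$. In particular $P(t\omega)$ has real coefficients for all real $\omega$, so $P$ is real and hyperbolic at $0$.
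\end{proof}

We can now prove our main result.

\begin{teo}\label{thm:main}
Let $S$ satisfy \ref{A1} at the point $y$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is a back-projection formula \eqref{eq:bp} on $S$ at $y$, with weights satisfying \ref{A2}.
\item There are a ball $B_0$ centered at $y$ and disjoint from $S$, a continuous function $\rho>0$ on $B_0$, and a positive measure $\mu$ on $S$ with $\int|x-y|^{-d}\D\mu<\infty$, such that
\[
\int|f|^2\rho\,\D z=\int_S\big\|\Lambda^{\frac{d-1}2}\cR f(x,\cdot)\big\|^2_{L^2(\R)}\,\D\mu(x),\qquad f\in C_c^\infty(B_0).
\]
\item There is a polynomial $P$, hyperbolic at $y$, such that $Z(P)\subset S$.
\end{enumerate}
In this case \eqref{eq:inv} and \eqref{eq:iso} hold in the whole cavity of $P$. Furthermore, in every formula \eqref{eq:bp} the weights $w_j^\eps$ with $\eps\neq\eps(d)$ are zero.
\end{teo}
\begin{proof}
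Replacing $P$ by its square-free part, we see from Theorem~\ref{thm:unit} that (iii) implies (ii), as well as \eqref{eq:inv} and \eqref{eq:iso}.

Assume (ii). By polarization and \eqref{eq:dual},
\[
\rho(z)f(z)=\int_S(\Lambda^{d-1}\cR f)(x,|x-z|^2)\,\D\mu(x)
\]
for almost every $z\in B_0$. Both sides are continuous in $z$, so the identity holds at $z=y$, and (i) follows.

Assume (i), with $y=0$. We claim that $T^\eps\neq0$ as soon as some $w_j^\eps$ is nonzero. This is clear if $N=0$, so let $N\ge1$ and suppose that $T^\eps=0$. In \eqref{eq:T} the term of index $j$ is a differential operator of order $N+j$ applied to $w_j^\eps$. Hence $\Delta^Nw_N^\eps$ is locally a sum of derivatives of order at most $2N-1$ of finite measures. The derivatives of order at most $2N-1$ of the fundamental solution of $\Delta^N$ are locally integrable, so $w_N^\eps\in L^1_{\rm loc}(\R^d)$. But $w_N^\eps$ is supported in a set of measure zero, so it vanishes. This contradicts the choice of $N$ and proves the claim.

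The weights in \eqref{eq:bp} cannot all be zero. Lemma~\ref{lem:rational} now yields (iii) and the last assertion.
\end{proof}

\begin{cor}\label{cor:ell}
Let $S$ be a compact connected $C^1$ hypersurface without boundary, or the boundary of a convex body, and let $y\notin S$. There is a back-projection formula on $S$ at $y$ if and only if $S$ is an ellipsoid enclosing $y$. There is no such formula on any proper closed subset of $S$.
\end{cor}
\begin{proof}
Suppose that a closed subset of $S$ contains $Z(P)$, with $P$ square-free and hyperbolic at $y$. By Lemma~\ref{lem:ovals}, $Z(P)=S$ and $m=2$, with one zero on each ray from $y$. Thus $S$ is an ellipsoid enclosing $y$. The converse is Example 1.
\end{proof}

\section{Families with varying radii}\label{sec:radii}

We now assume \ref{A3}. For $y\in B$, let $\Sigma_y$ be the set of spheres of $\Sigma$ passing through $y$, and let $S_y$ be the set of their centers. The cone $\{r=|x-y|\}$ is characteristic, hence transversal to $\Sigma$. So $\Sigma_y$ is a compact manifold, and $S_y$ is a compact smooth hypersurface of $\R^d\setminus\{y\}$.

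A \emph{local inversion formula at $y$} is an identity
\[
f(y)=\int_{\Sigma_y}\mathcal D\big(\cR f|_\Sigma\big),
\]
valid for all smooth $f$ supported near $y$. Here $\mathcal D$ is a differential operator on $\Sigma$ with smooth coefficients, which may depend on $y$ in an arbitrary way.

In the coordinates $(a,b,c)$, the spheres and hyperplanes through $y$ form the subspace
\[
H_y=\{a|y|^2-2b\cdot y+c=0\}.
\]
For a homogeneous polynomial $\bP(a,b,c)$ we write $\bP_y(x)=\bP(1,x,2x\cdot y-|y|^2)$. This is the restriction of $\bP$ to $H_y$, as a function of the center.

\begin{teo}\label{thm:radii}
Under assumption \ref{A3}, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is a local inversion formula at every point of a nonempty open subset of $B$.
\item The dimension $d$ is odd, and there are a real homogeneous polynomial $\bP$ of degree $m\geq1$ and an open ball $B'\subset B$ with the following property. For every $y\in B'$, the polynomial $\bP_y$ has exactly $m$ distinct real zeros on each line through $y$, and $Z(\bP_y)\subset S_y$.
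\end{enumerate}
\end{teo}
\begin{proof}
\emph{(ii) implies (i).} Translate a given point of $B'$ to the origin, so that $H_0=\{c=0\}$. For $\omega\in\Sp$ and small $c$, the polynomial $\bP(\cdot,\omega,c)$ has $m$ simple nonzero real roots $s_i(\omega,c)$, which are smooth. The spheres $(s_i,\omega,c)$ meet $B'$, so they belong to $\Sigma$, and $(\omega,c)$ are local coordinates on $\Sigma$. Hence, if we set
\[
K(z)=\partial_c^{d-1}\Big|_{c=0}\int_{\Sp}\sum_{i=1}^m\delta\big(s_i(\omega,c)|z|^2-2\omega\cdot z+c\big)\,\D\omega ,
\]
then $\scal Kf$ has the form $\int_{\Sigma_0}\mathcal D(\cR f|_\Sigma)$.

Let $F=\partial_a\bP/\bP=\sum_i(a-s_i)^{-1}$. For $z\ne0$,
\[
K(z)=-\frac1{\pi|z|^2}\lim_{\eta\to0}\operatorname{Im}\int_{\Sp}\big[(\partial_c-|z|^{-2}\partial_a)^{d-1}F\big](\omega\cdot z^*+i\eta,\omega,0)\,\D\omega .
\]
The integrand is a combination, with coefficients smooth in $z$, of functions to which Lemma~\ref{lem:vanish} applies with $P=\bP_0$. Thus $K$ vanishes in a punctured neighborhood of $0$. Moreover, rescaling $c$ together with $z$, we find as $\lambda\to0$
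\[
\lambda^dK(\lambda z)\longrightarrow m\int_{\Sp}\delta^{(d-1)}(2\omega\cdot z)\,\D\omega=\pm m\pi^{d-1}\delta(z),
\]
by \eqref{eq:plane} and because $d$ is odd. As in Theorem~\ref{thm:unit}, $K=\pm m\pi^{d-1}\delta$ near the origin.

\medskip
\emph{(i) implies (ii). Step 1: each $S_y$ contains a hyperbolic hypersurface.} Take $y=0$. Near $\Sigma_0$ we use coordinates $(u,\eta)$ on $\Sigma$, where $u\in S_0$ and $\eta=r^2-|x|^2$. Let $X(u,\eta)$ be the center, with $X(u,0)=u$, and put $\dot X=\partial_\eta X(u,0)$. After integration by parts on $S_0$, the formula becomes
\[
f(0)=\sum_{j=0}^N\int_{S_0}w_j(u)\,\partial_\eta^j\Big|_{\eta=0}\cR f\big(X,|X|^2+\eta\big)\,\D S(u),
\]
with smooth weights $w_j$ and $w_N\not\equiv0$. By the chain rule, \eqref{eq:null} holds with $W_j^1=0$ and
\[
W_j^0=\binom Nj(-\dot X\cdot\nabla)^{N-j}(w_N\,\D S)+\text{layers on $S_0$ of order less than }N-j .
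\]

Therefore $T^0$ is a sum of layers on $S_0$ of order at most $2N$. The coefficient of the normal derivative of order $2N$ is
\[
w_N\sum_{j=0}^N\binom Nj\Big(-\frac14\Big)^j\big(-(x\cdot\nu)(\dot X\cdot\nu)\big)^{N-j}
=\Big(-\frac14\Big)^Nw_N\,\big(1+4(x\cdot\nu)(\dot X\cdot\nu)\big)^N .
\]
A conormal of $\Sigma$ along $\Sigma_0$ is $\nu\cdot\D x-(\dot X\cdot\nu)\,\D\eta$. That is, $n_x=\nu+2(\dot X\cdot\nu)x$ and $n_r=-2r\,\dot X\cdot\nu$. Since $r=|x|$ on $\Sigma_0$,
\[
|n_x|^2-n_r^2=1+4(x\cdot\nu)(\dot X\cdot\nu),
\]
and this is nonzero by \ref{A3}. Hence $T^0\ne0$.

By Lemma~\ref{lem:rational}, $d$ is odd. Moreover, for each $y$ in the open set of (i), there is a square-free polynomial $P_y$, hyperbolic at $y$, with $Z(P_y)\subset S_y$. By Lemma~\ref{lem:ovals}, $Z(P_y)$ is a union of components of $S_y$, and $P_y$ has $\deg P_y$ distinct zeros on each line through any point of its cavity.

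\emph{Step 2: the polynomials $P_y$ are compatible.} Let $B_1$ be a ball inside the open set of (i), and let $\Sigma'$ be the set of spheres of $\Sigma$ that meet $B_1$. The manifolds $\Sigma_y$ form a trivial bundle over $B_1$, and a sphere meets $B_1$ in a connected set. So the components of each $\Sigma_y$ correspond bijectively to the finitely many components of $\Sigma'$.

Consequently, there are a union $\Sigma''$ of components of $\Sigma'$ and a set $\mathcal E$, dense in some ball, such that for $y\in\mathcal E$ the set $Z(P_y)$ consists of the centers of the spheres of $\Sigma''$ through $y$. The degree $m$ of $P_y$ is the same for all $y\in\mathcal E$, by Lemma~\ref{lem:ovals}. Fix $y_0\in\mathcal E$. Shrinking the ball around $y_0$, we may assume that it lies in the cavities of all the $P_y$, $y\in\mathcal E$.

Regard $P_y$ as a form $p_y$ of degree $m$ on $H_y$. It does not vanish at the nonzero real points with $a=0$, because $Z(P_y)$ is bounded. Let $y\neq z$ be points of $\mathcal E$. The centers of the spheres in $H_y\cap H_z$ form the bisector of $y$ and $z$. On this hyperplane $P_y$ and $P_z$ have the same real zeros, and both have $m$ distinct real zeros on each line through $(y+z)/2$. Hence $p_y$ and $p_z$ are proportional on $H_y\cap H_z$.

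Normalize each $p_y$ so that it agrees with $p_{y_0}$ on $H_y\cap H_{y_0}$. Since $d\ge3$, there is a hyperplane of $\R^d$ through $y_0$, $y$ and $z$. It is a point of $H_{y_0}\cap H_y\cap H_z$ at which $p_{y_0}\ne0$. It follows that $p_y=p_z$ on $H_y\cap H_z$ for all $y,z\in\mathcal E$.

\emph{Step 3: gluing.} Let $\ell_y$ be the linear form defining $H_y$. Any three of these forms, for distinct points, are linearly independent. Choose distinct points $y_1,\dots,y_m\in\mathcal E\setminus\{y_0\}$.

Suppose that a form $\bP$ of degree $m$ agrees with $p_{y_i}$ on $H_{y_i}$ for all $i<k$. On $H_{y_k}$, the difference $p_{y_k}-\bP$ is then divisible by $\ell_{y_0}\cdots\ell_{y_{k-1}}$. Adding a suitable multiple of this product to $\bP$, we obtain agreement for $i=k$ as well. By induction there is a form $\bP$ that agrees with $p_{y_i}$ for $i=0,\dots,m$.

For any other $y\in\mathcal E$, the form $p_y-\bP$ has degree $m$ and vanishes on $m+1$ distinct hyperplanes of $H_y$, so it is zero. By density, $\bP$ vanishes on all the spheres of $\Sigma''$ that pass near $y_0$.

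For $y$ near $y_0$, the polynomial $\bP_y$ still has $m$ simple real zeros on each line through $y$. These zeros form $m/2$ disjoint radial graphs. They contain the centers of the spheres of $\Sigma''$ through $y$, which form $m/2$ disjoint closed hypersurfaces. The two sets therefore coincide, and (ii) follows.
\end{proof}

\section{Examples}

\subsection{The half-space}
Let $P(x)=x_d$ and $\Omega=\{x_d>0\}$. Then $\rho_e(y)=e_d/y_d$ and $\D\mu_e=e_d\,\D x'$, where $x'\in\R^{d-1}$. Formula \eqref{eq:iso} becomes the isometry
\[
\int_\Omega|f(y)|^2\,\frac{\D y}{y_d}=\frac2{\pi^{d-1}}\int_{\R^{d-1}}\int_\R\big|\Lambda^{\frac{d-1}2}\cR f(x',\tau)\big|^2\,\D\tau\,\D x' ,
\]
of the type found in \cite{bk}. It intertwines the natural unitary actions of $\R^{d-1}\rtimes\R^+$ on the two sides. This is the conclusion of the unitarization theorem of \cite{abdd}, here for reducible representations.

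\subsection{Polytopes and spectrahedra}
By Corollary~\ref{cor:ell}, the boundary of a convex polytope carries no formula \eqref{eq:bp}, at any point. The union of the hyperplanes spanned by its facets does, because a product of affine functions is hyperbolic at every point where it is nonzero.

More generally, let $A_1,\dots,A_d$ be real symmetric matrices, not all zero. The polynomial $\det(I+\sum_ix_iA_i)$ is hyperbolic at $0$, and its cavity is the spectrahedron $\{I+\sum_ix_iA_i>0\}$. Theorem~\ref{thm:unit}, applied to its square-free part, gives unitarization and inversion there. The data have to be collected on the whole determinantal hypersurface.

\subsection{One sphere for each center}
Let $d$ be odd, and let $\Sigma$ be the graph $r=h(x)$ of a smooth positive function with $\sup|\nabla h|<1$. Then \ref{A3} holds for every ball, and each $S_y$ meets every ray from $y$ exactly once. In Theorem~\ref{thm:radii} we must therefore have $m=2$.

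Thus local inversion formulae exist on some open set if and only if the spheres of $\Sigma$ that meet some ball satisfy a nontrivial quadratic equation in the variables $x$ and $|x|^2-r^2$. For constant $h$ this is the case of spheres of fixed radius studied by John \cite{john}. In even dimension no such family has a local inversion formula, even at a single point.

\end{document}
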